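\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\Z{\mathcal{Z}}
\def\J{\mathcal{J}}
\def\hh{\mathfrak{h}}
\def\cc{\mathbf{c}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact growth for dead-core systems]{Exact growth for fully nonlinear dead-core systems, with and without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the growth of each component of a non-negative solution of a fully nonlinear dead-core system, assuming no continuity of the coefficients. We then drop the sign condition. Sharp regularity at the dead core persists for classical solutions if the operators are differentiable at the zero matrix and the growth exponents are not integers. For general operators it fails for all admissible positive absorption exponents: in the plane with continuous coefficients, and in high dimensions with constant coefficients.
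\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

A reactant that is consumed faster than it diffuses may be absent from a whole region, its dead core. Two reactants, each absorbed at a rate set by the other, are modeled by
\begin{equation}\label{sys}
F(D^2u,x)=v_+^p,\qquad G(D^2v,x)=u_+^q\qquad\text{in }\Omega\subset\R^n.
\end{equation}
Here $p,q\ge0$, $pq<1$, and $F$, $G$ are uniformly elliptic and vanish at the zero matrix. The dead core $\Z$ is the interior of $\{u=v=0\}$. The scaling exponents are
$$
\alpha=\frac{2(1+p)}{1-pq},\qquad\beta=\frac{2(1+q)}{1-pq},\qquad\text{so that}\quad\alpha=2+p\beta,\quad\beta=2+q\alpha.
$$

Ara\'ujo and Teymurazyan \cite[Theorem 3.1]{AT}, extending the scalar result of Teixeira \cite{T}, proved that non-negative solutions satisfy
\begin{equation}\label{old}
|u(x)|\le C|x-x_0|^\alpha,\qquad|v(x)|\le C|x-x_0|^\beta
\end{equation}
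at points $x_0\in\partial\{u+v>0\}$. Their operators have continuous coefficients, and $C$ depends on $\|u\|_\infty$ and $\|v\|_\infty$. Wang and Jiang \cite{WJ} extended this to degenerate and singular operators, with the same restrictions. Under stronger assumptions on the coefficients, both papers also give a lower bound for a sum of powers of $u$ and $v$. Our goal is to find the exact form of \eqref{old} and to decide which of its hypotheses are needed.

We first show that if $u,v\ge0$ in $B_{2r}(x_0)\subset\Omega$ and $x_0$ is any point outside $\Z$, then
\begin{equation}\label{exact}
\begin{aligned}
\sup_{B_r(x_0)}u&\simeq u(x_0)+r^2v(x_0)^p+r^\alpha,\\
\sup_{B_r(x_0)}v&\simeq v(x_0)+r^2u(x_0)^q+r^\beta.
\end{aligned}
\end{equation}
The constants depend only on $n,p,q$ and the ellipticity. They do not depend on the solution, and no regularity in $x$ is required. The upper bounds contain \eqref{old}, and their proof also makes the constant in \cite[Theorem 1.1]{WJ} independent of the solution. For a single equation, Harnack inequalities of this type go back to Alt and Phillips \cite{AP}; see Wu and Yu \cite{WY} for the fully nonlinear case.

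The remaining hypothesis is the sign. It is a serious restriction, because \eqref{sys} has no minimum principle, and non-negative boundary data need not produce non-negative solutions. Sign-changing solutions can cross zero with non-zero slope, so the natural question is whether \eqref{old} holds for every solution at every $x_0\in\partial\Z$. For $p,q>0$ the answer depends on the operators.

Suppose that $F$ and $G$ are linear with continuous coefficients, or that they are differentiable at the zero matrix and the solution is classical. Then \eqref{old} holds on $\partial\Z$, locally uniformly and with no sign condition, whenever $\alpha,\beta\notin\mathbb N$. Moreover, $\max\{u_+^{1/\alpha},v_+^{1/\beta}\}$ grows exactly linearly there. If $\alpha$ or $\beta$ is an integer, we obtain all smaller exponents, and \eqref{old} itself at points where $\Z$ has positive lower density. We do not know whether the endpoint then holds on the rest of $\partial\Z$, although it can fail in the larger class of points covered by our proof. For related results on sign-changing solutions of single equations, see \cite{CF,FS,BSHS}.

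For general operators the answer is negative, for all $p,q>0$ with $pq<1$. Under the assumptions of \cite{AT} there are counterexamples in every dimension $n\ge2$. In high dimensions there are counterexamples in which $F$ and $G$ do not depend on $x$, the set $\partial\Z$ is a hyperplane, and
$$
\sup_{B_r(x_0)}u\simeq r^{\vartheta\alpha},\qquad\sup_{B_r(x_0)}v\simeq r^{\vartheta\beta}\qquad\text{at every }x_0\in\partial\Z.
$$
Here $\vartheta<1$ is any number for which both exponents exceed $2$. The construction borrows two ideas. One is the passage from an oscillating mode to a faster one, as in the linear examples of Pli\'s \cite{P} and Miller \cite{Mi}. The other is the recovery of an operator from a function whose Hessians have indefinite differences, due to Nadirashvili and Vl\u adu\c t \cite{NV}.

Section \ref{s2} fixes the setting. The two halves of \eqref{exact} are proved in Sections \ref{s3} and \ref{s4} (Theorems \ref{upper} and \ref{lower}). Section \ref{s5} treats sign-changing solutions (Theorem \ref{signfree}), and Section \ref{s6} contains the counterexamples (Theorems \ref{plane} and \ref{auto}). The oscillating profile used in the second counterexample is built in Appendix \ref{app}.

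\section{Setting and scalar estimates}\label{s2}

Let $\M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We assume that $F$, and likewise $G$, satisfies
\begin{equation}\label{ell}
\M^-(N)\le F(M+N,x)-F(M,x)\le\M^+(N),\qquad F(0,x)=0.
\end{equation}
The last condition is implicit in \cite[Theorem 3.1]{AT}: without it, $u=v=|x|^2$ would solve a system of the form \eqref{sys}. A solution is a pair of continuous functions satisfying each equation in the viscosity sense. In particular,
\begin{equation}\label{pucci}
\M^-(D^2u)\le v_+^p\le\M^+(D^2u),\qquad\M^-(D^2v)\le u_+^q\le\M^+(D^2v).
\end{equation}
If $p=0$, then $v_+^p$ may be any function with values in $[0,1]$ that equals $1$ in $\{v>0\}$, and similarly if $q=0$. In estimates we read $0^0=1$.

Sections \ref{s3} and \ref{s4} use only \eqref{pucci}, which is preserved by passing to $r^{-\alpha}u(x_0+rx)$ and $r^{-\beta}v(x_0+rx)$. There, all constants are \emph{universal}: they depend only on $n,\lambda,\Lambda,p,q$. We write $X\simeq Y$ for $cY\le X\le CY$, and set
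$$
[u,v]:=\max\{|u|^{1/\alpha},|v|^{1/\beta}\}.
$$

We recall four estimates for a continuous function $h$ in $B_\rho(y)$. Below, $B=B_{\rho/2}(y)$, $t>0$, and $C,\varepsilon_0>0$ depend only on $n,\lambda,\Lambda$.
\begin{itemize}
\item[(E1)] If $h\ge0$, $\M^-(D^2h)\le K$ and $\M^+(D^2h)\ge-K$, where $K\ge0$, then $\sup_Bh\le C(h(y)+\rho^2K)$.
\item[(E2)] If $h\ge0$ and $\M^-(D^2h)\le0$, then $|\{h>t\}\cap B|\le C(t^{-1}\inf_Bh)^{\varepsilon_0}|B|$.
\item[(E3)] If $h\ge0$ and $\M^+(D^2h)\ge0$, then $h(y)\le C|B|^{-1}\int_Bh$.
\item[(E4)] If $|h|\le T$ and $\M^+(D^2h)\ge0$, then $h$ is touched from above by a paraboloid with Hessian $tI$ at every point of $B$ outside a set of measure at most $C(T\rho^{-2}t^{-1})^{\varepsilon_0}|B|$.
\end{itemize}
The first three follow from \cite[Theorems 4.3 and 4.8]{CC}. The last is Lin's estimate \cite{L}, in the form of \cite[Proposition 3.1]{ASS}.

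\begin{lemma}\label{chain}
There is a universal $\sigma\ge2$ with the following property. Let $h\ge0$ in $B_R$, where $\frac12\le R\le2$, let $y\in B_R$, and put $\rho=R-|y|$, $B=B_{\rho/2}(y)$. If $h$ satisfies the hypotheses of \textup{(E1)} or \textup{(E2)} in $B_R$, then, respectively,
$$
h(y)\le C\rho^{-\sigma}(h(0)+K),\qquad|\{h>t\}\cap B|\le C\big(t^{-1}\rho^{-\sigma}h(0)\big)^{\varepsilon_0}|B|.
$$
\end{lemma}

\begin{proof}
Take points $0=y_0,\dots,y_k=y$ along a segment such that $\rho_i=R-|y_i|$ satisfy $\frac78\rho_i\le\rho_{i+1}\le\rho_i$, with $k\le1+C\log(R/\rho)$. Iterating (E1) gives the first bound. The ball $B^{i+1}=B_{\rho_{i+1}/2}(y_{i+1})$ contains $B_{\rho_i/4}(y_i)$, so (E2) yields $\inf_{B^{i+1}}h\le C\inf_{B^i}h$. Iterating this and applying (E2) in $B$ gives the second.
\end{proof}

\section{Regularity of non-negative solutions}\label{s3}

In this section we prove the upper bounds in \eqref{exact}. Passing once through both equations produces the power $pq<1$, which can be absorbed by a standard iteration.

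\begin{theorem}\label{upper}
If $u,v\ge0$ satisfy \eqref{pucci} in $B_{2r}(x_0)$, then
\begin{align*}
\sup_{B_r(x_0)}u&\le C\big(u(x_0)+r^2v(x_0)^p+r^\alpha\big),\\
\sup_{B_r(x_0)}v&\le C\big(v(x_0)+r^2u(x_0)^q+r^\beta\big),
\end{align*}
with a universal constant $C$.
\end{theorem}

\begin{proof}
We may take $x_0=0$, $r=1$, and consider only $u$. Let $M(R)=\sup_{B_R}u$ and $E=u(0)+v(0)^p+1$. For $1\le R<R'\le\frac32$, apply Lemma \ref{chain} to $u$ in $B_{(R+R')/2}$ and to $v$ in $B_{R'}$. With Young's inequality, this gives
\begin{align*}
M(R)&\le C(R'-R)^{-\sigma(1+p)}\big(u(0)+v(0)^p+M(R')^{pq}\big)\\
&\le\tfrac12M(R')+C(R'-R)^{-\sigma'}E,\qquad\sigma'=\tfrac{\sigma(1+p)}{1-pq}.
\end{align*}
Choose $\tau\in(0,1)$ with $\tau^{\sigma'}>\frac12$, and iterate along $R_k=\frac12(3-\tau^k)$. Since $M(\frac32)$ is finite, we get $M(1)\le CE\sum_k(2\tau^{\sigma'})^{-k}\le CE$.
\end{proof}

\begin{remark}
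The systems in \cite{WJ} are $|Du|^{\gamma_1}F=v_+^p$, $|Dv|^{\gamma_2}G=u_+^q$, with $\gamma_i>-1$ and $pq<(1+\gamma_1)(1+\gamma_2)$. If $K>(\sup v)^{p/(1+\gamma_1)}$, then $\M^-(D^2u)\le|Du|$ and $\M^+(D^2u)\ge0$ wherever $|Du|\ge K$. For such $u\ge0$, the Harnack inequality of \cite{IS} gives $\sup_Bu\le C(u(y)+K)$ when $\rho\le2$. The proof above therefore applies with $p/(1+\gamma_1)$ and $q/(1+\gamma_2)$ in place of $p$ and $q$. Thus $u,v\le C$ in $B_1$ for every non-negative solution in $B_2$ with $u(0)=v(0)=0$. By scaling, the growth estimate of \cite{WJ} holds with a constant independent of the solution.
\end{remark}

\section{Non-degeneracy and exact growth}\label{s4}

We now turn to lower bounds. The first holds for solutions of any sign. Its proof uses measure estimates instead of a comparison principle.

\begin{theorem}\label{nondeg}
Let $(u,v)$ satisfy \eqref{pucci} in $B_r(x_0)$. If $u(x_0)\ge0$, $v(x_0)\ge0$ and $x_0\notin\Z$, then $\sup_{B_r(x_0)}[u_+,v_+]\ge cr$, with $c>0$ universal.
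\end{theorem}

\begin{proof}
Take $x_0=0$, $r=1$, and put $S(R)=\sup_{B_R}[u_+,v_+]$. We claim that there is a universal $\delta\in(0,1)$ such that, for $\frac12\le R\le1$, $y\in B_R$ and $\rho=R-|y|$,
\begin{equation}\label{decay}
S(R)\le\delta\rho^\sigma\quad\Longrightarrow\quad[u_+,v_+](y)\le2^{-\sigma}S(R).
\end{equation}
We may assume $S:=S(R)>0$. Let $T=S^{\alpha-1}$, $\kappa=2^{-\sigma-1}$ and $B=B_{\rho/2}(y)$. Lemma \ref{chain}, applied to $S^\alpha-u$, gives
$$
|\{u\le-T\}\cap B|\le C(\rho^{-\sigma}S)^{\varepsilon_0}|B|\le C\delta^{\varepsilon_0}|B|.
$$
The function $h=\max\{u,-T\}$ satisfies the hypotheses of (E4). Suppose a paraboloid with Hessian $tI$ touches it from above at a point where $u>-T$ and $v>(\kappa S)^\beta$. Then $n\Lambda t\ge(\kappa S)^{\alpha-2}$ by \eqref{pucci}. Using (E4) with $2n\Lambda t=(\kappa S)^{\alpha-2}$, we obtain
$$
|\{u>-T,\ v>(\kappa S)^\beta\}\cap B|\le C(\rho^{-2}S)^{\varepsilon_0}|B|\le C\delta^{\varepsilon_0}|B|.
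$$
Now (E3), applied to $(v-(\kappa S)^\beta)_+$, shows that
$$
v(y)\le(\kappa S)^\beta+C\delta^{\varepsilon_0}S^\beta\le(2\kappa S)^\beta
$$
for small $\delta$. Exchanging $u$ and $v$ proves \eqref{decay}.

Suppose $S(1)\le4^{-\sigma}\delta$. By induction, \eqref{decay} gives $S(\frac12+2^{-k-1})\le2^{-(k+2)\sigma}\delta$ for all $k\ge0$. Hence $u,v\le0$ in $B_{1/2}$. The strong maximum principle then forces $u=v=0$ there, contrary to $0\notin\Z$.
\end{proof}

\begin{theorem}\label{lower}
If $u,v\ge0$ satisfy \eqref{pucci} in $B_{2r}(x_0)$ and $x_0\notin\Z$, then \eqref{exact} holds with universal constants.
\end{theorem}

\begin{proof}
Take $x_0=0$, $r=1$ and $M=\sup_{B_1}u$. It suffices to show that $M\ge c(1+v(0)^p)$. By Theorem \ref{nondeg}, $\sup_{B_{1/2}}[u,v]>c_0$ for a universal $c_0>0$. We claim that
\begin{equation}\label{claim}
y\in B_{1/2},\quad V:=v(y)\ge c_0^\beta\quad\Longrightarrow\quad M\ge cV^p.
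\end{equation}
We may assume $M\le V^p$. For $\rho\le\frac14$ and $z\in B_\rho(y)$, Theorem \ref{upper} centered at $z$ gives
$$
V\le C\big(v(z)+\rho^2V^{pq}+\rho^\beta\big)\le Cv(z)+C\rho^2V.
$$
So $v\ge cV$ in $B_\rho(y)$ for a universal $\rho$. There, $h=u-(2n\Lambda)^{-1}(cV)^p|x-y|^2$ satisfies $\M^+(D^2h)\ge0$ and $h(y)\ge0$. The maximum principle gives \eqref{claim}.

Either $M\ge c_0^\alpha$, or \eqref{claim} applies at some point. In both cases $M\ge c$. This finishes the proof if $v(0)<c_0^\beta$. Otherwise we also use \eqref{claim} with $y=0$.
\end{proof}

Letting $r\to\infty$ gives a Liouville type result with no growth assumption.

\begin{corollary}
Every non-trivial non-negative solution in $\R^n$ satisfies $\sup_{B_R}u\simeq R^\alpha$ and $\sup_{B_R}v\simeq R^\beta$ for all large $R$, with universal constants.
\end{corollary}

\section{Regularity of sign-changing solutions}\label{s5}

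From now on $p,q>0$, so that $\alpha,\beta>2$. In this section $F$ is differentiable at the zero matrix, in the sense that
\begin{equation}\label{diff}
|F(M,x)-\tr(A(x_0)M)|\le\omega\big(\|M\|+|x-x_0|\big)\|M\|
\end{equation}
for all $M,x,x_0$, some matrices $A(x_0)$ and a modulus of continuity $\omega$. The same is assumed of $G$, with its own matrices. For linear operators, \eqref{diff} is uniform continuity of the coefficients.

We call $x_0$ a \emph{flat point} if $[u,v](x)=O(|x-x_0|^\theta)$ as $x\to x_0$, for every $\theta<1$. Points of $\Z$ are trivially flat. The proof below is a blow-up argument in the spirit of \cite{S}.

\begin{theorem}\label{signfree}
Let $F,G$ satisfy \eqref{ell} and \eqref{diff}, and let $(u,v)$ solve \eqref{sys} in $B_1$, with no sign condition. Assume that $F,G$ are linear, or that $u,v\in C^2(B_1)$. Then all points of $\overline\Z\cap B_{1/2}$ are flat. For $x_0\in B_{1/2}$, the estimate
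\begin{equation}\label{sf}
[u,v](x)\le C|x-x_0|^\vartheta\qquad\text{in }B_{1/4}(x_0)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] $x_0$ is flat, $\alpha,\beta\notin\mathbb N$ and $\vartheta=1$;
\item[(ii)] $x_0$ is flat and $0<\vartheta<1$;
\item[(iii)] $\Z$ has positive lower density at $x_0$ and $\vartheta=1$.
\end{itemize}
In \textup{(i)} and \textup{(ii)}, $C$ depends only on $n,\lambda,\Lambda,p,q,\vartheta,\omega$, a bound for $|u|+|v|$ in $B_{3/4}$ and, in the nonlinear case, a modulus of continuity of $D^2u,D^2v$ there.
\end{theorem}

\begin{proof}
In the $C^2$ case, each of (i)--(iii) gives $D^2u(x_0)=D^2v(x_0)=0$. So, in both the linear and the $C^2$ case, \eqref{diff} yields
\begin{equation}\label{lin}
|\tr(A(x_0)D^2u)|\le\tilde\omega(|x-x_0|)\|D^2u\|+|v|^p
\end{equation}
in the viscosity sense near $x_0$. The modulus $\tilde\omega$ and the size of the neighborhood depend only on the listed data. The analogous inequality holds for $v$.

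In (ii) we may take $\vartheta$ close to $1$. Then, in (i) and (ii), we can fix $\theta\in(0,\vartheta)$ such that $[\theta\alpha,\vartheta\alpha]$ and $[\theta\beta,\vartheta\beta]$ contain no integer. In (iii) take $\theta=0$. For $\delta\in(0,1)$ set
$$
\varrho(r)=r^\theta(r+\delta)^{\vartheta-\theta},\qquad Q=\sup_{0<|x-x_0|<1/4}\frac{[u,v](x)}{\varrho(|x-x_0|)}.
$$
The number $Q$ is finite, and it suffices to bound it independently of $\delta$.

Suppose that $Q_i\to\infty$ along a sequence. In (i) and (ii), the solution, the operators and $x_0$ may vary with $i$, subject to the same data. In (iii) only $\delta$ varies. Choose a point where the quotient is at least $Q_i/2$, and let $r_i$ be its distance from $x_0$. Since $\varrho(r)\ge r$, we have $r_i\to0$. Put
$$
S_i=Q_i\varrho(r_i),\qquad U_i(x)=S_i^{-\alpha}u(x_0+r_ix),\qquad V_i(x)=S_i^{-\beta}v(x_0+r_ix).
$$
Then $[U_i,V_i]\le\max\{|x|^\theta,|x|^\vartheta\}$ in $B_{1/(4r_i)}$, and $\max_{\partial B_1}[U_i,V_i]\ge\frac12$.

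After this scaling, the absorption terms in \eqref{pucci} and \eqref{lin} carry the factor $(r_i/S_i)^2\le Q_i^{-2}$. By the Krylov--Safonov estimate, a subsequence converges locally uniformly to a pair $(U,V)\ne(0,0)$. By \eqref{lin}, each of $U,V$ solves a homogeneous linear elliptic equation with constant coefficients in $\R^n$. The growth bound shows that both are polynomials, whose homogeneous parts have degrees in $[\theta\alpha,\vartheta\alpha]$ and $[\theta\beta,\vartheta\beta]$, respectively.

In (i) and (ii) this forces $U=V=0$. In (iii) both polynomials vanish on a set of positive measure, so again $U=V=0$. This contradiction proves \eqref{sf}. Finally, (ii) holds uniformly for $x_0\in\Z\cap B_{1/2}$. It passes to the limit points, which are therefore flat.
\end{proof}

For convex or concave operators independent of $x$, the assumption $u,v\in C^2$ is automatic, because the right-hand sides are H\"older continuous \cite[Chapter 8]{CC}. Combining Theorems \ref{nondeg} and \ref{signfree}, we obtain the exact rate.

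\begin{corollary}
In the setting of Theorem \ref{signfree}, let $\alpha,\beta\notin\mathbb N$. Then
$$
cr\le\sup_{B_r(x_0)}[u_+,v_+]\le\sup_{B_r(x_0)}[u,v]\le Cr
$$
for all $x_0\in\partial\Z\cap B_{1/2}$ and $0<r\le\frac14$.
\end{corollary}

The restriction on the exponents in case (i) is necessary.

\begin{proposition}
If $\alpha$ or $\beta$ is an integer, then \eqref{old} fails at a flat point of a classical solution of some planar system \eqref{sys} with linear operators and continuous coefficients.
\end{proposition}

\begin{proof}
Say $\alpha\in\mathbb N$. Write $r=|x|$ and $s=\log(1/r)$, fix $K>p/(1-pq)$, and let $u=s^K\operatorname{Re}(x_1+ix_2)^\alpha$ in $B_{1/2}$. Split $u_+^q$ over dyadic annuli. From the Newtonian potential of each piece subtract its Taylor polynomial at $0$ of degree $k=\lceil\beta\rceil-1$. By scaling, the annulus of radius $\varrho$ gives a function bounded by
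$$
C\varrho^\beta|\log\varrho|^{qK}\min\{(r/\varrho)^k,(r/\varrho)^{k+1}\}.
$$
The sum $v$ of these functions satisfies $\Delta v=u_+^q$ and $|v|\le Cr^\beta s^{1+qK}$. Near $0$, the Frobenius norm $|D^2u|$ is comparable to $r^{\alpha-2}s^K$, while $|\Delta u|+v_+^p=o(r^{\alpha-2}s^K)$. Hence
$$
A=I+(v_+^p-\Delta u)\,|D^2u|^{-2}D^2u
$$
is continuous near $0$, with $A(0)=I$, and $\tr(AD^2u)=v_+^p$. The origin is flat, but $u$ is not $O(r^\alpha)$.
\end{proof}

\section{Loss of regularity for general operators}\label{s6}

In this section we show that \eqref{diff} cannot be dropped. For a symmetric matrix $X$, let
$$
\hh(X)=\min\{\lambda_{\max}(X),\lambda_{\max}(-X)\}.
$$
This function is $1$-Lipschitz for the operator norm, and it is positive exactly when $X$ is indefinite.

\subsection{Continuous coefficients}

\begin{theorem}\label{plane}
Let $n\ge2$, $p,q>0$ and $pq<1$. There are operators $F,G$ satisfying \eqref{ell} and
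$$
|F(M,x)-F(M,y)|+|G(M,x)-G(M,y)|\le\omega(|x-y|),
$$
and a $C^2$ solution of \eqref{sys} near $0$, such that $0\in\partial\Z$ and $[u_+,v_+]$ is not $O(|x|^\vartheta)$ for some $\vartheta<1$.
\end{theorem}

\begin{proof}
It is enough to find a $C^2$ pair with this behavior that satisfies \eqref{pucci} for some $\lambda,\Lambda$. Indeed, we can then take
$$
F(M,x)=\min\big\{\M^+(M),\ \M^+(M-D^2u(x))+v_+^p(x)\big\},
$$
and similarly $G$. Dummy variables reduce the problem to $n=2$. The first half of \eqref{pucci} holds for small $\lambda$ and large $\Lambda$ if, at each point and with uniform constants,
\begin{equation}\label{alt}
\|D^2u\|+v_+^p\le C\hh(D^2u)\quad\text{or}\quad\|D^2u\|\simeq\lambda_{\max}(D^2u)\simeq v_+^p.
\end{equation}
We verify \eqref{alt}; the second half is symmetric.

In polar coordinates let $U=r^\alpha\cos k\theta$ and $V=r^\beta\cos k\theta$, where $k\in\mathbb N$ and $k^2>\max\{\alpha,\beta\}$. Then
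$$
r^{4-2\alpha}\det D^2U=-\alpha(\alpha-1)(k^2-\alpha)\cos^2k\theta-(\alpha-1)^2k^2\sin^2k\theta<0,
$$
so $\hh(D^2U)\simeq r^{\alpha-2}$.

We first insert one dead core. Take a small closed disc $D=\{\varrho\le d\}$, where $\varrho=|x-e_1|$, on which $U,V>0$. Choose $K$ with $\|D^2U\|<K\alpha U$ and $\|D^2V\|<K\beta V$ on $D$. Let $\zeta$ be smooth and non-increasing, with $\zeta'=-1$ on $[0,d/2]$ and $\zeta=0$ on $[d,\infty)$. For small $\varepsilon$ put $d_0=\varepsilon/(2K)$. Let $\kappa$ be non-decreasing, equal to $(\varrho-d_0)_+$ near $[0,d_0]$, smooth on $(d_0,\infty)$, and equal to $1$ on $[2d_0,\infty)$. Set $\eta=e^{-\varepsilon\zeta(\varrho)}\kappa(\varrho)$.

For $d_0<\varrho\le2d_0$ we have $\eta'/(\varrho\eta)\ge K$. So, in a unit direction $\tau$ orthogonal to $x-e_1$,
$$
\partial_{\tau\tau}(\eta^\alpha U)=\eta^\alpha\Big(\partial_{\tau\tau}U+\frac{\alpha\eta'}{\varrho\eta}U\Big)>0.
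$$
For $2d_0\le\varrho\le d$ we have $D^2(\eta^\alpha U)\ge D^2U-C\varepsilon I$, and again there is a positive eigenvalue. As $\varrho\downarrow d_0$, the three quantities in the second alternative of \eqref{alt}, computed for $(\eta^\alpha U,\eta^\beta V)$, are all comparable to $(\varrho-d_0)^{\alpha-2}$. By compactness, that alternative holds throughout $D$.

Now let $s_j=4^j$, $j\ge1$. Take a smooth $g\ge0$ that vanishes on every $[s_j-1,s_j+1]$, has $\sup(|g'|+|g''|)$ small, and satisfies $\limsup_{s\to\infty}g(s)/s>0$. Put
$$
E(x)=e^{g(-\log r)}\prod_j\eta(e^{s_j}x),\qquad u=E^\alpha U,\qquad v=E^\beta V.
$$
In the discs $e^{-s_j}D$, \eqref{alt} holds by scaling. Outside them $E\ge1$, and
$$
\hh(D^2u)\simeq\|D^2u\|\simeq E^\alpha r^{\alpha-2}\ge v_+^p.
$$
Since $g'$ is small, $u$ and $v$ are $C^2$ at the origin. Each disc meets $\Z$, so $0\in\partial\Z$. On the ray $\theta=2\pi/k$ we have $[u_+,v_+]=re^{g(-\log r)}$, which completes the proof.
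\end{proof}

\subsection{Constant coefficients}

Here the regularity is lost on the whole boundary of the dead core.

\begin{theorem}\label{auto}
Let $p,q>0$, $pq<1$ and $2/\min\{\alpha,\beta\}<\vartheta<1$. In every sufficiently large dimension there are operators $F(M)$, $G(M)$ satisfying \eqref{ell}, and a $C^2$ solution of \eqref{sys} in a half-space $\{x_1<t_0\}$, $t_0>0$, such that $\Z=\{x_1<0\}$ and
$$
\sup_{B_r(x_0)}u\simeq r^{\vartheta\alpha},\qquad\sup_{B_r(x_0)}v\simeq r^{\vartheta\beta}\qquad\text{for all }x_0\in\partial\Z,\ 0<r<t_0.
$$
\end{theorem}

\begin{proof}
Put $a=\vartheta\alpha$, $b=\vartheta\beta$ and $\tau=2-2\vartheta>0$, so that $pb=a-2+\tau$ and $qa=b-2+\tau$. Write $x=(t,y)\in\R\times\R^m$, and take $\Phi$ and $d$ from Proposition \ref{profile}. Higher dimensions are reached by adding dummy variables. Define
$$
u=t^a\big(\Phi+t^\tau\Phi_+^{2+p}\big),\qquad v=t^b\big(\Phi+t^\tau\Phi_+^{2+q}\big)\qquad\text{for }t>0,
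$$
and $u=v=0$ for $t\le0$. By parts (a), (c) and (d) of the proposition, these are $C^2$ functions with the stated dead core and growth. We construct $F$; the construction of $G$ is the same.

Let $f=v_+^p$. We will show that, for suitable $t_0,\lambda,\Lambda$,
\begin{equation}\label{pair}
f(x)-f(\tilde x)\le\M^+\big(D^2u(x)-D^2u(\tilde x)\big)\qquad\text{for all }x,\tilde x\in\{t<t_0\}.
\end{equation}
Granting this, set
$$
F(M)=\inf_{\tilde x\in\{t<t_0\}}\big\{f(\tilde x)+\M^+(M-D^2u(\tilde x))\big\}.
$$
By \eqref{pair}, $F(D^2u)=f$, and in particular $F(0)=0$. Each function in the infimum satisfies the two inequalities in \eqref{ell}. So $F$ is finite and satisfies them too.

By continuity, it suffices to prove \eqref{pair}, in both orders, for $x=(t,y)$ and $\tilde x=(\rho t,\tilde y)$ with $0<t<t_0\le1$ and $0<\rho\le1$. Let $\mathcal L$ be the class of bounded functions $g$ with $|g(x)-g(\tilde x)|\le Cd$ for all such pairs. It contains the positive powers of $t$ and the entries of $\Phi$, $tD\Phi$, $t^2D^2\Phi$. It also contains all locally Lipschitz functions of finitely many of these. With $\xi=\sqrt{(2+p)(1+p)}\,tD\Phi$, we thus have
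\begin{align*}
D^2u&=D^2(t^a\Phi)+t^{a-2+\tau}\big(\Phi_+^p\,\xi\otimes\xi+R\big),\\
f&=t^{a-2+\tau}\Phi_+^p(1+t^\tau\Phi_+^{1+q})^p=t^{a-2+\tau}\big(\Phi_+^p+g\big),
\end{align*}
where $g$ and the entries of $\xi$ and $R$ belong to $\mathcal L$. Fix a sign, and put
$$
Y=\pm t^{2-a}\big(D^2u(x)-D^2u(\tilde x)\big),\qquad\Delta=\pm t^{2-a}\big(f(x)-f(\tilde x)\big).
$$
For small $t_0$, Proposition \ref{profile}(a),(b) gives
$$
Y=X+K\,\xi(x)\otimes\xi(x),\qquad\Delta=K+O(t^\tau d),\qquad2c_1d\le\hh(X)\le\|X\|\le Cd,
$$
with $c_1>0$ and $K=\pm t^\tau(\Phi_+^p(x)-\Phi_+^p(\tilde x))$. By part (c), either $|\xi(x)|\ge c$ or $|\Phi(x)|\ge c$. In the second case $K=O(t^\tau d)$, and we absorb it into the errors. So we may assume that $K=0$ or $|\xi(x)|\ge c$. In addition, $\|Y\|+|\Delta|\le C(d+|K|)$.

If $K|\xi(x)|^2\ge-c_1d$, then
$$
\lambda_{\max}(Y)\ge\max\{c_1d,\ K|\xi(x)|^2-Cd\}\ge c(d+|K|).
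$$
Hence $\M^+(Y)\ge\Lambda\lambda_{\max}(Y)-n\lambda\|Y\|\ge\Delta$ for $\lambda\le1$ and large $\Lambda$.

Otherwise $K<0$ and $d\le C|K|$. Then $\|Y\|\le C|K|$, and $\Delta\le K/2$ for small $t_0$. Hence $\M^+(Y)\ge-n\lambda\|Y\|\ge\Delta$ for small $\lambda$. This proves \eqref{pair}.
\end{proof}

\appendix

\section{An oscillating profile}\label{app}

Here we construct the function $\Phi$ used above. It is a sum of modes in $y$ whose frequencies grow like $1/t$, with at most two modes present for each $t$. The modes are quasi-periodic, and the value and first two derivatives of each one determine the phases of its neighbors. This lets us absorb the errors made when a mode is switched on or off.

Fix $a,b>2$, and let $\gamma$ denote either of them. Choose an integer $J\ge4$ with
$$
\nu:=\frac J{J-3}\le\frac12\min\{a,b\},\qquad\text{and put}\quad k=39J,\quad m=J(k+1).
$$
Let $\T=\R/2\pi\mathbb Z$. On a torus, $|\theta-\tilde\theta|$ denotes the distance.

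\subsection{Indefinite matrices}

\begin{lemma}\label{glue}
Let $X_i$ be symmetric matrices on $\R\oplus E_i$, $1\le i\le j$, extended by zero to $\R\oplus E_1\oplus\dots\oplus E_j$. If $\hh(X_i)\ge c_0\|X_i\|$ for all $i$, with $c_0>0$, then $\hh(\sum X_i)\ge c\sum\|X_i\|$. The constant $c>0$ depends only on $c_0$ and the dimensions.
\end{lemma}

\begin{proof}
By compactness and symmetry, it suffices to show that $\sum X_i\ge0$ forces every $X_i$ to vanish. In that case $X_i\ge0$ on $E_i$. So the quadratic form of each non-zero $X_i$ is negative at some vector $(1,\xi_i)$. Take $\xi_i=0$ when $X_i=0$. Unless all $X_i$ vanish, the form of the sum is negative at $(1,\xi_1,\dots,\xi_j)$, a contradiction.
\end{proof}

For $\cc=(c_0,c_1,c_2)$, $\rho\in(0,1]$ and a function $g$, write
$$
\J_\cc g=\begin{pmatrix}c_2g&c_1(D_\theta g)^T\\c_1D_\theta g&c_0D^2_\theta g\end{pmatrix},\qquad\cc^\rho=(\rho^\gamma c_0,\rho^{\gamma-1}c_1,\rho^{\gamma-2}c_2).
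$$

\begin{lemma}\label{modes}
\textup{(i)} There is a smooth function $W(\theta,z)$ on $\T^k\times\T^{2m}$ such that, whenever $c_1\simeq c_2\simeq c_0>0$, the matrix $X=\J_\cc W(\theta,z)-\J_\cc W(\tilde\theta,\tilde z)$ satisfies
$$
\hh(X)\simeq\|X\|\simeq c_0\big(|\theta-\tilde\theta|+|z-\tilde z|\big).
$$
The same holds, without $z$, for the function $\cos\theta$ on $\T$.

\textup{(ii)} If $\cc=(1,\gamma,\gamma(\gamma-1))$, then $X=(\J_\cc\cos)(\theta)-(\J_{\cc^\rho}\cos)(\tilde\theta)$ satisfies $\hh(X)\simeq\|X\|\simeq1-\rho+|\theta-\tilde\theta|$.
\end{lemma}

\begin{proof}
(i) Let $h=13J$, and index the $k$ angles by $(\mathbb Z/h\mathbb Z)\times\{1,2,3\}$. No two of the $h^2$ triples $T=\{(i,1),(j,2),(i+j,3)\}$ share more than one index. Since $h^2\ge4m$, we can choose smooth functions $E_T(z)$ that include the sine and the cosine of every coordinate of $z$. Set
$$
W=\sum_i\cos\theta_i+\delta\sum_TE_T(z)\sum_{\{i,j\}\subset T}\cos(\theta_i-\theta_j).
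$$
Let $\Delta$ be the distance between the values of $(W,D_\theta W,D_\theta^2W)$ at the two points. The entries $\partial_iW$ and $\partial_{ii}W$ give
$$
|\theta-\tilde\theta|\le C\Delta+C\delta\big(|\theta-\tilde\theta|+|z-\tilde z|\big).
$$
For distinct $i,j\in T$ we have $\partial_{ij}W=\delta E_T\cos(\theta_i-\theta_j)$. The three cosines of a triple have no common zero, so
$$
|z-\tilde z|\le C\delta^{-1}\Delta+C|\theta-\tilde\theta|.
$$
Fixing $\delta$ small gives the estimate for $\|X\|$.

The matrix $Q=\frac12(I+\mathbf 1\otimes\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$, is positive definite, and $\tr(QD_\theta^2W)=-W$. So $X$ is orthogonal to the positive definite matrix $\operatorname{diag}(c_0/c_2,Q)$, and $\hh(X)\ge c\|X\|$. For $\cos\theta$ use $Q=1$.

(ii) Since $\gamma^2\ge\gamma(\gamma-1)$,
\begin{align*}
\frac{-\det X}{\gamma(\gamma-1)}&\ge(\cos\theta-\rho^{\gamma-2}\cos\tilde\theta)(\cos\theta-\rho^\gamma\cos\tilde\theta)+(\sin\theta-\rho^{\gamma-1}\sin\tilde\theta)^2\\
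&=1+\rho^{2\gamma-2}-2\rho^{\gamma-1}\cos(\theta-\tilde\theta)-\rho^{\gamma-2}(1-\rho)^2\cos\theta\cos\tilde\theta\\
&\ge(1-\rho^{\gamma-2})(1-\rho^\gamma)+2\rho^{\gamma-1}\big(1-\cos(\theta-\tilde\theta)\big).
\end{align*}
As $\gamma>2$, this is at least $c(1-\rho+|\theta-\tilde\theta|)^2$. Together with $\|X\|\le C(1-\rho+|\theta-\tilde\theta|)$, it proves the claim.
\end{proof}

\subsection{Frequencies and weights}

We use a small $\varepsilon>0$ and large integers $N$ and $L$, to be fixed in this order. Until they are fixed, constants do not depend on them, and $o(1)$ refers to $L\to\infty$ with $\varepsilon,N$ fixed. Let $\varphi$ be the golden ratio, and define $\mu$ and $\ell$ by $\mu=\varphi^L=e^{\nu\ell}$.

Split $y\in\R^m$ into $J$ blocks $y^l\in\R^{1+k}$, with $l$ read modulo $J$. Define $\sigma_{i,l}$, for $i\in\mathbb Z$, by $\sigma_{0,l}=1$ and
$$
\sigma_{i+1,l}=\begin{cases}\sigma_{i,l}&\text{if }i-l\equiv0,1,2\pmod J,\\\mu\,\sigma_{i,l}&\text{otherwise.}\end{cases}
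$$
Then, for all integers $i,l$,
\begin{equation}\label{sigma}
\sigma_{i,l}\le\mu^{(i-l-3)_+}\sigma_{l,l},\qquad\sigma_{i+J,l}=e^{J\ell}\sigma_{i,l}.
\end{equation}
Define the phases
$$
z_i(y)=(\sigma_{i,l}\,y^l,\ \varphi\sigma_{i,l}\,y^l)_l\in\T^{2m},\qquad\theta_i(y)=N\sigma_{i,i}\,y^i\in\T^{1+k}.
$$
Writing $\theta=(\theta^0,\theta')\in\T\times\T^k$, define the modes
$$
P(\theta,z)=\cos\theta^0+\varepsilon W(\theta',z),\qquad P_i(y)=P(\theta_i(y),z_i(y)).
$$
The automorphism $(\xi,\xi')\mapsto(\xi',\xi+\xi')$ of $\T^2$ sends $(s,\varphi s)$ to $(\varphi s,\varphi^2s)$. Both it and its inverse are $\varphi$-Lipschitz. Also, $\theta_i$ consists of coordinates of $z_i$ multiplied by the integer $N$. Hence $d_i=|\theta_i(y)-\theta_i(\tilde y)|+|z_i(y)-z_i(\tilde y)|$ satisfies
\begin{equation}\label{neigh}
d_{i\pm1}\le(N+1)\mu\,d_i.
\end{equation}

Let $s=-\log t$. For a weight $\chi(s)$ we have $t^r\partial_t^r(t^\gamma\chi)=t^\gamma c_r$, $r=0,1,2$, where
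\begin{equation}\label{cs}
\cc=\big(\chi,\ \gamma\chi-\chi',\ \gamma(\gamma-1)\chi-(2\gamma-1)\chi'+\chi''\big).
\end{equation}

\begin{lemma}\label{weight}
For large $L$ there is a smooth $\kappa:[0,\ell]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $\ell$, such that:
\begin{itemize}
\item[(i)] $\kappa',\kappa'',\kappa'''=o(1)$ uniformly, and $\kappa'>0$ where $0<\kappa<1$;
\item[(ii)] for $\chi=\kappa$ and for $\chi=1-\kappa$, at each point either $|\cc|=o(\mu^{-1})$ or $c_1\simeq c_2\simeq c_0>0$, uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\nu<\nu'<\eta<\min\{a,b\}-1$. Take a smooth non-decreasing $\Psi$ on $[0,1]$, with a single zero $\xi_0$, such that
$$
\Psi'(\xi_0)=0,\qquad\Psi'\le\eta\ \text{ on }[0,\xi_0],\qquad\Psi(0)<-\nu',\qquad\Psi(1)>\nu'.
$$
This is possible if $\xi_0$ is close to $1$. Let $\zeta_0,\zeta_1$ be smooth monotone cut-offs, with $\zeta_0=0$ near $0$, $\zeta_0=1$ where $\Psi\ge-\nu'$, $\zeta_1=0$ near $1$, and $\zeta_1=1$ where $\Psi\le\nu'$. With $\xi=s/\ell$, put
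$$
\psi(s)=\xi+\ell\Psi(\xi),\qquad\kappa(s)=\frac{\zeta_0(\xi)e^{\psi(s)}}{\zeta_0(\xi)e^{\psi(s)}+\zeta_1(\xi)}.
$$
Then $0<\psi'=\Psi'+1/\ell\le C$ and $\psi'',\psi'''=o(1)$. In particular, $\kappa'>0$ where $0<\kappa<1$.

Where $\Psi\le-\nu'$, the function $\kappa$ and its first three derivatives are $O(e^{-\nu'\ell})=o(\mu^{-1})$. The same holds for $1-\kappa$ where $\Psi\ge\nu'$. This proves both claims in these two regions.

In the remaining region,
$$
\kappa'=\kappa(1-\kappa)\psi'\le Ce^{-\ell|\Psi|}(\Psi'+1/\ell)=o(1),
$$
because $\Psi'(\xi_0)=0$. Differentiating the identity gives (i). The quotient $g=\chi'/\chi$ equals $(1-\kappa)\psi'$ or $-\kappa\psi'$. For $\xi\ge\xi_0$ we have $(1-\kappa)\psi'\le2\kappa'$. Hence $-C\le g\le\eta+o(1)$ and $g'=o(1)$. Now (ii) follows from
$$
c_1=(\gamma-g)\chi,\qquad c_2=\big((\gamma-g)(\gamma-1-g)+g'\big)\chi.\qedhere
$$
\end{proof}

\subsection{The profile}

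On $[j\ell,(j+1)\ell]$ let $\chi_{j+1}(s)=\kappa(s-j\ell)$ and $\chi_j=1-\chi_{j+1}$, and let all other $\chi_i$ vanish. Let $\cc_i(s)$ be the vector \eqref{cs} associated with $\chi_i$. Define
$$
\Phi(t,y)=\sum_{i\in\mathbb Z}\chi_i(-\log t)P_i(y),\qquad t>0.
$$
For $x=(t,y)$ and $\tilde x=(\rho t,\tilde y)$ with $0<\rho\le1$, choose $j$ with $s=-\log t\in[j\ell,(j+1)\ell)$, and put
$$
d=1-\rho+\chi_j(s)d_j+\chi_{j+1}(s)d_{j+1}.
$$

\begin{proposition}\label{profile}
For suitable $\varepsilon,N,L$ there are $c,C>0$ such that:
\begin{itemize}
\item[(a)] each entry $g$ of $\Phi$, $tD\Phi$, $t^2D^2\Phi$ is bounded, and $|g(x)-g(\tilde x)|\le Cd$;
\item[(b)] for $\gamma\in\{a,b\}$ and $w=t^\gamma\Phi$, we have $\hh\big(D^2w(x)-D^2w(\tilde x)\big)\ge c\,t^{\gamma-2}d$;
\item[(c)] $|\Phi|+t|D\Phi|\ge c$;
\item[(d)] every ball of radius $r$ centered on $\{t=0\}$ contains a point where $t\ge cr$ and $\Phi\ge\frac12$.
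\end{itemize}
\end{proposition}

\begin{proof}
We begin with (b). In $t^{-\gamma}(D^2w(x)-D^2w(\tilde x))$ keep only the rows and columns of the variables $t$, $y^j$, $y^{j+1}$. Multiply them by $t$, $(N\sigma_{j,j})^{-1}$ and $(N\sigma_{j+1,j+1})^{-1}$, respectively, and call the result $H$. Let $\hat D$ be the gradient in $(y^j,y^{j+1})$ with the same normalization. Let $\hat\J$ be $\J$ with $\hat D$ in place of $D_\theta$. With $\tilde s=s-\log\rho$,
$$
H=\sum_{i\ge j}\Big(\hat\J_{\cc_i(s)}P_i(y)-\hat\J_{\cc_i(\tilde s)^\rho}P_i(\tilde y)\Big).
$$
By \eqref{sigma} and Lemma \ref{weight}(i),
\begin{gather}
|\hat D^rP_i|\le C\mu^{r(i-j-3)_+},\qquad r=0,1,2,\label{size}\\
\rho^{\gamma-2}|\cc_i(\tilde s)-\cc_i(s)|\le o(1)\rho^{\gamma-2}|\log\rho|\le o(1)(1-\rho).\label{freeze}
\end{gather}

\emph{Step 1: the modes $i\ge j+2$.} At most two of them contribute, and $\cc_i(s)=0$ for all of them. For $i=j+2,j+3$ the contribution is $o(1)d$, by \eqref{size} and \eqref{freeze}. A mode $i\ge j+4$ contributes only if $\rho\le e^{-(i-j-2)\ell}$, in which case $d\ge\frac12$. Since $\mu^2\le e^{\gamma\ell}$, its contribution is at most
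$$
C\big(\rho^{\gamma-2}+\rho^\gamma\mu^{2(i-j-3)}\big)\le C\big(e^{-2(\gamma-2)\ell}+e^{-\gamma\ell}\big)=o(1)d.
$$

\emph{Step 2: the modes $i=j,j+1$.} By \eqref{freeze}, replacing $\cc_i(\tilde s)$ by $\cc_i:=\cc_i(s)$ costs $o(1)d$. One of the two weights $\chi_i:=\chi_i(s)$ is at least $\frac12$, so \eqref{neigh} gives $d_j,d_{j+1}\le CN\mu d$.

If $|\cc_i|=o(\mu^{-1})$, then mode $i$ contributes at most $C|\cc_i|(1-\rho+d_i)=o(1)d$, and also $\chi_id_i=o(1)d$. We discard such a mode. For the modes that remain, the three entries of $\cc_i$ are comparable to $\chi_i$.

By \eqref{sigma}, $\sigma_{i,l}\le\sigma_{l,l}$ for $i,l\in\{j,j+1\}$. So $\hat D^rP_i$ equals $D_\theta^rP(\theta_i,z_i)$, placed in block $i$, plus $N^{-1}$ times a function of $(\theta_i,z_i)$ with bounded $C^1$ norm. Dropping these extra terms costs at most $CN^{-1}\chi_i(1-\rho+d_i)\le Cd/N$.

\emph{Step 3: conclusion of \textup{(b)}.} Each remaining mode now contributes the sum of
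$$
(\J_{\cc_i}\cos)(\theta_i^0)-(\J_{\cc_i^\rho}\cos)(\tilde\theta_i^0)\quad\text{and}\quad\varepsilon\big(\J_{\cc_i}W(\theta_i',z_i)-\J_{\cc_i^\rho}W(\tilde\theta_i',\tilde z_i)\big),
$$
where tildes denote values at $\tilde y$. In the second matrix replace $\rho$ by $1$. Do the same in the first if $\chi_i<\varepsilon$. These changes cost $C\varepsilon(1-\rho)$. If $\chi_i\ge\varepsilon$, replace $\cc_i$ in the first matrix by $\chi_i\cdot(1,\gamma,\gamma(\gamma-1))$. This costs $o(1)(1-\rho+d_i)=o(1)d$.

We are left with at most four matrices, which share only the variable $t$. Lemma \ref{modes} applies to each of them, and part (ii) applies to the cosine term of a mode with $\chi_i\ge\frac12$. Lemma \ref{glue} therefore gives
$$
\hh(H)\ge c(1-\rho)+c\varepsilon(\chi_jd_j+\chi_{j+1}d_{j+1})-C\varepsilon(1-\rho)-\big(C/N+o(1)\big)d.
$$
Choosing $\varepsilon$ small, then $N$ large, then $L$ large, we get $\hh(H)\ge c\varepsilon d$.

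From now on constants may depend on $\varepsilon,N,L$. By \eqref{sigma}, $t\sigma_{i,l}\simeq1$ on the support of $\chi_i$. So the three normalizing factors in $H$ are comparable to $t$, and (b) follows.

\emph{Step 4: the other properties.} Boundedness in (a) follows from $t\sigma_{i,l}\simeq1$, and it settles the case $\rho\le\frac12$. If $\rho\ge\frac12$, only the modes $j,j+1,j+2$ occur. Their contributions to $g$ are uniformly Lipschitz functions of $(s,\theta_i,z_i)$, and $d_i\le Cd$ by \eqref{neigh}. This proves (a).

Suppose (c) fails along a sequence of points. We may assume that $s-j\ell$ and the phases of the modes $j,j+1$ converge. In the limit, $\sum\chi_iP_i=\sum\chi_i'P_i=0$. Since $\kappa'>0$ where $0<\kappa<1$, it follows that $P_i=0$ for an index with $\chi_i\ge\frac12$. For small $\varepsilon$ this gives $|\sin\theta_i^0|\ge\frac12$. By Step 2, the normalized derivative of $\Phi$ in the first variable of block $i$ is $-\chi_i\sin\theta_i^0+O(1/N)$, with a constant independent of the parameters. For large $N$ it stays away from zero, a contradiction.

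Finally, $\Phi=P_j$ when $t=e^{-j\ell}$. Moving the first variable of block $j$ by at most $Ct$ makes $\cos\theta_j^0=1$, and then $\Phi\ge\frac12$. Taking such a $t$ comparable to a small multiple of $r$ gives (d).
\end{proof}

\end{document}
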